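\documentclass[preprint,prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title{Supersymmetric vacua in $N=2$ homogeneous quantum cosmology;\\
Einstein--Yang--Mills systems with instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donets, Tentyukov and Tsulaia embedded several homogeneous SU(2)
Einstein--Yang--Mills (EYM) cosmologies in an $N=2$ sigma model and concluded
that Yang--Mills instantons break the supersymmetry. We show that this depends
on the gauge group and on the spatial topology. In SO(4)-symmetric Friedmann
models supersymmetry is broken for every compact gauge group. On polyhedral
quotients of $S^3$, however, every simple gauge algebra except $su(2)$ admits
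a Friedmann model that has both instantons and exact normalizable
supersymmetric vacua of positive norm. For SU($N$) we compute the index of the
gauge sector for every homogeneous bundle over these quotients; it can be as
large as $2^{\lfloor N/3\rfloor}$ in absolute value. An explicit SU(3) model
has exactly two vacua. In the original SU(2) Kantowski--Sachs and Bianchi IX
models we construct exact one-fermion solutions of both constraints that are
not supersymmetry variations of normalizable states. Their norm converges at
large size and diverges at most like a power of a logarithm at the singularity.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A homogeneous cosmology is a mechanical system with an indefinite kinetic
term. If its potential is the squared gradient of a function $W$, it extends
to an $N=2$ supersymmetric (SUSY) sigma model \cite{Witten}, and two
first-order constraints replace the Wheeler--DeWitt equation. Graham and Bene
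developed this method for pure gravity and for scalar matter \cite{Graham,BG}.

Donets, Tentyukov and Tsulaia \cite{DTT} applied it to SU(2)
Einstein--Yang--Mills (EYM) systems in axially symmetric Bianchi,
Kantowski--Sachs (KS) and closed Friedmann space-times. They found
superpotentials $W=W_{gr}+w$, where $w$ is the Chern--Simons functional. The
solutions $e^{\mp W}$ in the empty and filled fermion sectors are not
normalizable. The other sectors were excluded by the following argument.
Minisuperspace is contractible, so a solution has the form $\bar Q\sigma$, and
therefore it has zero norm. The conclusion was that Yang--Mills (YM) instantons
break supersymmetry in all these models.

The last step of that argument needs a normalizable $\sigma$, and
contractibility does not supply one. We analyze the intermediate sectors
directly and obtain three results.

\begin{enumerate}
\item In closed Friedmann models the vacua of the coupled system, in all
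fermion sectors, are given by zero modes of an elliptic operator in the gauge
variables. They have positive norm (Theorem~\ref{T1}).
\item With SO(4) symmetry there are no vacua, for any gauge group. On
polyhedral spaces $S^3/\Gamma$, vacua coexist with instantons for every simple
group of rank at least two. Thus $su(2)$ is the only simple gauge algebra for
which the conclusion of Ref.~\cite{DTT} holds in all these Friedmann models.
For SU($N$) the index is read off from the McKay graph of $\Gamma$
(Theorems~\ref{T2} and \ref{T3}).
\item The SU(2) KS and Bianchi IX models of Ref.~\cite{DTT}, where the
variables do not separate, have exact one-fermion solutions to which the
zero-norm argument does not apply (Theorem~\ref{T4}). Here we prove
normalizability only up to logarithms at the singularity.
\end{enumerate}

Formal solutions in intermediate sectors are known in sigma-model cosmology
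\cite{BG}, and such sectors have been studied in reduced supergravity
\cite{CG,DS}. These works contain no gauge fields. Classical EYM cosmologies
with general gauge group and connected isotropy are treated in
Refs.~\cite{BMPV,DK}. Kronheimer \cite{Kr} studied the gradient flow of $w$ on
homogeneous connections over $S^3$ and its linearization. Equivariant
instantons over $S^3/\Gamma$ are related to McKay quivers in Ref.~\cite{LPS},
and the cubic of our SU(3) example also occurs in YM flows on nearly K\"ahler
cosets \cite{HILP}. Counting ground states by critical points is Witten's idea
\cite{Witten}, and we use the index theorem of Dai and Yan \cite{DY}. To our
knowledge, the results on EYM vacua listed above are new.

Section II sets up the quantum mechanics and proves the reduction theorem.
Section III describes the EYM models. Their supersymmetric states are found
in Sec.~IV.

\section{$N=2$ SUSY QUANTUM MECHANICS}

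Consider a Lagrangian $\frac12g_{ij}\dot q^i\dot q^j-V$ with
\begin{equation}\label{HJ}
V=\tfrac12 g^{ij}\partial_iW\partial_jW .
\end{equation}
We quantize as in Ref.~\cite{DTT}. A state of fermion number $p$ is a $p$-form,
and the scalar product is the one defined by $g$, with measure $\sqrt{|g|}$.
Up to a phase,
\begin{equation}
\bar Q=e^{-W}d\,e^{W},
\end{equation}
and $Q$ is the adjoint of $\bar Q$.

Since $g$ is Lorentzian, we call a form \emph{normalizable} if it is square
integrable after the sign of the timelike term of $g$ is reversed. The operator
$\bar Q$ is defined on all normalizable forms with normalizable image, and $Q$
has the adjoint domain. Integration by parts therefore produces no boundary
term at the singularity. The \emph{vacuum space} is $\ker Q\cap\ker\bar Q$
modulo its null states, those orthogonal to all of $\ker Q\cap\ker\bar Q$.
Supersymmetry is broken if the vacuum space is zero.

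We first collect some facts about the matter sector. Let $\cA$ be a Euclidean
space of dimension $n$, and let $v$ be a real polynomial of degree at most
three on $\cA$ with
\begin{equation}\label{growth}
|\nabla v(A)|\ge c|A|-C .
\end{equation}
Throughout, $c$ and $C$ denote positive constants. Put $d_v=e^{-v}de^{v}$. The
operator
\[
\Delta_v=d_vd_v^\dagger+d_v^\dagger d_v=-\nabla^2+|\nabla v|^2+O(1+|A|)
\]
has a confining potential, so its spectrum is discrete. Let $\cH^p(v)$ be its
kernel on $p$-forms. A zero mode $\psi$ is smooth and satisfies
$d_v\psi=d_v^\dagger\psi=0$ and $|A|\psi\in L^2$. By a cutoff at large $|A|$,
it is orthogonal to $d_v\sigma$ whenever $\sigma,d_v\sigma\in L^2$. We use four
further facts.

(i) The Hodge star identifies $\cH^p(v)$ with $\cH^{n-p}(-v)$.

(ii) The index is the degree of the proper map $\nabla v$:
\begin{equation}\label{index}
\sum_p(-1)^p\dim\cH^p(v)
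=\pi^{-n/2}\!\int e^{-|\nabla v|^2}\det(\partial_i\partial_jv)\,d^nA
=\deg\nabla v .
\end{equation}
The first equality is proved in Ref.~\cite{DY} under three assumptions:
$|\nabla v|\to\infty$; $|\nabla^kv|=O(|\nabla v|^{1+(k-1)\eta})$ at infinity
for some $0<\eta<1$ and all $k\ge1$; and the volume of $\{|\nabla v|\le R\}$
grows polynomially in $R$. All three follow from Eq.~(\ref{growth}).

(iii) If a group of prime order $q$ acts orthogonally and preserves $v$, then
$\deg\nabla v$ is congruent modulo $q$ to the degree of $\nabla v$ on the fixed
subspace \cite{tD}. The degree on a zero-dimensional space is $1$. For a torus
the two degrees are equal, since it has elements of arbitrarily large prime
order with the same fixed subspace.

(iv) Zero modes are invariant under every connected group of rotations that
preserves $v$. Indeed, for a generator $\xi$ the form
$\mathcal L_\xi\psi=d_v\iota_\xi\psi$ is a zero mode and is also orthogonal to
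all zero modes.

We now couple this system to the scale factor $b>0$ of a closed universe.

\begin{theorem}\label{T1}
Let $g=b\,(-6\,db^2+|dA|^2)$ and $W=\frac32b^2+v(A)$. The vacuum space consists
precisely of the classes of the states
\begin{equation}\label{vac}
e^{-3b^2/2}\,\psi(A),\qquad \psi\in\bigoplus_{p<(n+3)/2}\cH^p(v).
\end{equation}
The scalar product is positive definite on these states.
\end{theorem}

\begin{proof}
Write a $p$-form as $\rho=\rho_1+db\wedge\rho_2$, with $\rho_1(b)$ and
$\rho_2(b)$ forms on $\cA$. Put $\mu=(n+1)/2-p$. Then
\begin{align}
\langle\rho|\rho\rangle&=\sqrt6\int_0^\infty b^{\mu}
\left(\|\rho_1\|^2-\tfrac16\|\rho_2\|^2\right)db,\label{norm}\\
\bar Q\rho&=d_v\rho_1+db\wedge\left[(\partial_b+3b)\rho_1-d_v\rho_2\right].
\label{Qbar}
\end{align}
For $0\ne\psi\in\cH^p(v)$, the form $e^{-3b^2/2}\psi$ is normalizable exactly
when $\mu>-1$, and its norm is then positive. It is annihilated by $\bar Q$. By
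Eq.~(\ref{Qbar}) it is orthogonal to every $\bar Q\sigma$, already at fixed
$b$. Hence it lies in $\ker Q$.

Conversely, let $Q\rho=\bar Q\rho=0$, and let $\Pi$ be the projector on
$\ker\Delta_v$. Equation (\ref{Qbar}) gives $\Pi\rho_1=e^{-3b^2/2}\psi$.
Orthogonality of $\rho$ to $\bar Q(f(b)\psi')$, for $f\in C_c^\infty(0,\infty)$
and $\psi'\in\cH^{p-1}(v)$, gives $(\partial_b-3b)(b^\mu\Pi\rho_2)=0$.
Normalizability then forces $\Pi\rho_2=0$. So $\Pi\rho$ has the form
(\ref{vac}).

It remains to show that $(1-\Pi)\rho$ is null. The operator
$K=d_v^\dagger\Delta_v^{-1}(1-\Pi)$ is bounded, and $d_vK+Kd_v=1-\Pi$. Thus
$\sigma=K\rho_1-db\wedge K\rho_2$ satisfies $\bar Q\sigma=(1-\Pi)\rho$ as a
distribution. Let $\zeta_R(b)$ equal $1$ for $b<R$ and $0$ for $b>2R$, with
$|\zeta_R'|\le C/R$. The weight for $(p-1)$-forms is $b^{\mu+1}$, so
$\zeta_R\sigma$ is normalizable. As $R\to\infty$,
\[
\bar Q(\zeta_R\sigma)=\zeta_R(1-\Pi)\rho+\zeta_R'\,db\wedge K\rho_1
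\longrightarrow(1-\Pi)\rho .
\]
A limit of elements of the image of $\bar Q$ is orthogonal to $\ker Q$.
\end{proof}

\section{$N=2$ SUPERSYMMETRIZATION OF EYM MODELS WITH ANY COMPACT GAUGE GROUP}

Let $G$ be a compact connected group, with Lie algebra $\mathfrak g$ and a
positive invariant product $\langle\,,\rangle$ that includes the coupling
constant. On $S^3=\mathrm{SU}(2)$ take left-invariant fields $e_i$ with
$[e_i,e_j]=\epsilon_{ijk}e_k$, and dual forms $\omega^i$. For the metric
$-dt^2+h_{ij}\omega^i\omega^j$ and the connection $A_i\omega^i$, the magnetic
field is
\begin{equation}\label{w}
B^i=\tfrac12\epsilon^{ijk}[A_j,A_k]-A_i=\frac{\partial w}{\partial A_i},
\qquad
w=\langle A_1,[A_2,A_3]\rangle-\tfrac12\sum_i\langle A_i,A_i\rangle .
\end{equation}
In the normalization of Ref.~\cite{DTT}, the reduced action has
\begin{align}
g&=\sqrt{\det h}\left[\tfrac14\trace(h^{-1}dh)^2-\tfrac14(\trace h^{-1}dh)^2
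+h^{ij}\langle dA_i,dA_j\rangle\right],\label{metric}\\
2V&=(\det h)^{-1/2}\left[\trace h^2-\tfrac12(\trace h)^2
+h_{ij}\langle B^i,B^j\rangle\right].
\end{align}
The covector $\trace(\pi\,dh)$ has squared length
$4(\det h)^{-1/2}[\trace(h\pi)^2-\frac12(\trace h\pi)^2]$. Hence
Eq.~(\ref{HJ}) is solved by the direct extension of the superpotential of
Refs.~\cite{Graham,DTT},
\begin{equation}\label{W}
W=\tfrac12\trace h+\varepsilon w,\qquad\varepsilon=\pm1 .
\end{equation}

Now choose a closed subgroup $\Gamma\subset\mathrm{SU}(2)$, acting on
$\RR^3=su(2)$ by rotations, and a homomorphism $\lambda:\Gamma\to G$. Restrict
to $\Gamma$-invariant $h$ and to
\begin{equation}
A\in\cA=(\RR^3\otimes\mathfrak g)^\Gamma .
\end{equation}
This is the fixed set of a compact symmetry group. The truncation is therefore
consistent, and $\nabla W$ is tangent to it, so Eq.~(\ref{HJ}) still holds. For
finite $\Gamma$, the space $\cA$ consists of all SU(2)-invariant connections on
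the bundle over $S^3/\Gamma$ defined by $\lambda$ \cite{Wang}.

We speak of a \emph{Friedmann model} if $\Gamma$ acts irreducibly on $\RR^3$.
Then either $\Gamma=\mathrm{SU}(2)$, which is the SO(4)-symmetric case, or
$\Gamma$ is \emph{polyhedral}: the binary tetrahedral, octahedral or
icosahedral group. Schur's lemma gives $h_{ij}=b^2\delta_{ij}$, an isotropic
stress tensor and a vanishing momentum constraint. Equations (\ref{metric}) and
(\ref{W}) become the data of Theorem~\ref{T1}, with $v=\varepsilon w$. The Gauss
constraint generates conjugation by the connected centralizer of
$\lambda(\Gamma)$. By fact (iv), all the states (\ref{vac}) satisfy it.

Condition (\ref{growth}) needs a proof, because the gradient of the cubic part
of $w$ vanishes on all commuting triples.

\begin{lemma}
For every $G$, $\Gamma$ and $\lambda$, one has $|\nabla w|\ge c|A|-C$ on $\cA$.
\end{lemma}

\begin{proof}
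It suffices to treat trivial $\Gamma$. Embed $\mathfrak g$ in $u(M)$, put
$X_j=iA_j$, and use Hilbert--Schmidt norms. Then $X_3=-i[X_1,X_2]-iB^3$, and
cyclically. Let $R$ be the largest modulus of an eigenvalue of the $X_j$. We
may suppose that $\pm X_3$ has the eigenvalue $R>0$ and that $\|B\|\le R$.

The interval $[0,R]$ contains a gap of length at least $R/M$ in the spectrum of
$\pm X_3$. Let $P$ project on the eigenvalues above this gap. For $j=1,2$,
\[
\|PX_j(1-P)\|\le\frac MR\,\|[X_3,X_j]\|\le M(\sqrt M+1).
\]
Only these off-diagonal blocks and their adjoints contribute to
$\trace P[X_1,X_2]$. That trace is therefore bounded by a constant, and
$R\le|\trace PX_3|\le C+\sqrt M\,\|B\|$.
\end{proof}

We define the index of the gauge sector by
\begin{equation}
I=\sum_p(-1)^p\dim\cH^p(-w)=\deg(-\nabla w).
\end{equation}
It does not depend on the Euclidean metric of $\cA$, and so it is also defined
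for an anisotropic model at any fixed $h$. Table~\ref{tab} gives examples.

\begin{table}[htb]
\caption{\label{tab}Gauge sectors and their indices. The function $w$ is given
up to a positive factor. The first two rows are models of Ref.~\cite{DTT}.}
\begin{ruledtabular}
\begin{tabular}{llllr}
Model & $\Gamma$ & $G$ & $w$ & $I$\\ \hline
Friedmann & SU(2) & SU(2) & $\frac13a^3-\frac12a^2$ & $0$\\
Axial Bianchi IX & normalizer of U(1) & SU(2) &
 $\alpha^2(\gamma-1)-\frac12\gamma^2$ & $-1$\\
General Bianchi IX & trivial & any & Eq.~(\ref{w}) & $1$\\
Friedmann & binary tetrahedral & SU(3) &
 $\frac13\mathrm{Re}\,z^3-\frac12|z|^2$ & $-2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the first two rows $\lambda$ is the inclusion, and $-w$ has one local
minimum and one or two critical points of Morse index one. The third row
follows from fact (iii), because on the fixed space of a maximal torus
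$-w=\frac12|A|^2$.

In the last row $\lambda$ is the rotation representation
$\Gamma\to\mathrm{SO}(3)\subset\mathrm{SU}(3)$. Its image is generated by the
diagonal sign matrices of determinant one and the cyclic permutation. In terms
of matrix units $E_{jk}$, the general equivariant field is
\begin{equation}\label{su3}
A_1=zE_{32}-\bar zE_{23},\quad A_2=zE_{13}-\bar zE_{31},\quad
A_3=zE_{21}-\bar zE_{12},\qquad z\in\mathbb C .
\end{equation}
One finds $[A_1(z),A_2(z)]=A_3(\bar z^2)$. So $-\nabla w$ is the map
$z\mapsto z-\bar z^2$, which has degree $-2$.

\section{THE QUANTIZATION AND SUSY STATES IN THE PRESENCE OF YM INSTANTONS}

\subsection{Friedmann models with broken supersymmetry}

\begin{theorem}\label{T2}
Let $\cA\neq0$. Supersymmetry is broken, for both signs $\varepsilon$, in every
Friedmann model with $\Gamma=\mathrm{SU}(2)$ and in every Friedmann model with
$\mathfrak g=su(2)$.
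\end{theorem}

\begin{proof}
Let $\Gamma=\mathrm{SU}(2)$ and $\tau_i=d\lambda(e_i)$. Equivariance reads
$[\tau_i,A_j]=\epsilon_{ijk}A_k$. In particular $0\ne\tau\in\cA$. The
derivative of $w$ in the direction $\tau$ is
\[
\sum_{\rm cyclic}\langle[\tau_1,A_2],A_3\rangle-\langle\tau,A\rangle
=|A|^2-\langle\tau,A\rangle .
\]
Let $t$ be the Cartesian coordinate along $\varepsilon\tau$. For
$v=\varepsilon w$ we get $\partial_tv\ge t^2/|\tau|-|t|$. Hence
$v(t)-v(t')\ge t-t'-C$ for $t>t'$, uniformly in the other coordinates. It
follows that
\[
K\phi=\int_{-\infty}^te^{v(t')-v(t)}\,\iota_{\partial_t}\phi(t')\,dt'
\]
defines a bounded operator on $L^2$. Cartan's formula gives $d_vK+Kd_v=1$ on
smooth forms of compact support.

A zero mode $\psi$ therefore obeys
$\langle\psi,\phi\rangle=\langle\psi,Kd_v\phi\rangle$ for such $\phi$. Take
$\phi=\zeta_R(|A|)\psi$. Then $d_v\phi=d\zeta_R\wedge\psi\to0$ as $R\to\infty$,
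so $\psi=0$. By Theorem~\ref{T1} there are no vacua.

Now let $\mathfrak g=su(2)$ and let $\Gamma$ be polyhedral. Since $\RR^3$ is
absolutely irreducible, $\cA$ is spanned by a single orientation-preserving
isometry $\RR^3\to su(2)$, in the standard normalization. This map is an
isomorphism of Lie algebras. The model is thus the first row of
Table~\ref{tab}, which has just been treated.
\end{proof}

\subsection{Friedmann models with unbroken supersymmetry}

Let $\Gamma$ be polyhedral, and let $S^k$ be the $(k+1)$-dimensional
representation of SU(2). The nodes of the McKay graph are the irreducible
representations of $\Gamma$, and $S^1\otimes r$ is the sum of the neighbors of
$r$. The graph is the affine Dynkin diagram of $E_6$, $E_7$ or $E_8$
\cite{McKay}. It consists of three legs that meet at a branch node, of
dimension $3$, $4$ or $6$ respectively.

\begin{theorem}\label{T3}
\begin{enumerate}
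\item[(a)] For at least one sign $\varepsilon$, a Friedmann model has at least
$|I|/2$ independent vacua. The $\mathrm{SU}(3)$ model (\ref{su3}) has exactly
two vacua for either sign, both of fermion number one.
\item[(b)] Let $\Gamma$ be polyhedral, $G=\mathrm{SU}(N)$ and
$\lambda=\bigoplus_jr_j$ with $r_j$ irreducible. Then
\begin{equation}\label{mckay}
I=\prod_jI(r_j),\qquad
I(r)=\begin{cases}
\;\;\,1,& r\text{ an end node},\\
-2,& r\text{ the branch node},\\
\;\;\,0,&\text{otherwise}.
\end{cases}
\end{equation}
In particular, $I=(-2)^{\lfloor N/3\rfloor}$ occurs.
\item[(c)] Every compact simple $G$ of rank at least two has a polyhedral
Friedmann model that contains instantons and has unbroken supersymmetry.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The operator $\Delta_{-w}$ has at least $|I|$ zero modes. By
Theorem~\ref{T1}, those with $p\le n/2$ give vacua for $\varepsilon=-1$. By
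fact (i), those with $p\ge n/2$ give vacua for $\varepsilon=+1$. In the SU(3)
model $n=2$, and $\cH^0=\cH^2=0$ because $e^{\pm w}\notin L^2$. So $I=-2$ gives
$\dim\cH^1=2$.

(b) The torus that acts by a phase on each $r_j$ has the block-diagonal fields
as its fixed space. On that space $w$ is a sum over blocks. By fact (iii), $I$
is the product of the degrees $I(r)$ on the spaces
$(\RR^3\otimes u(r))^\Gamma$. Trace parts do not occur, since
$(\RR^3)^\Gamma=0$.

Let $r$ be irreducible. A critical point of $w$ is an equivariant homomorphism
$su(2)\to u(r)$. It integrates to a representation $\varphi$ of SU(2) with
$r(\gamma)\varphi(\cdot)r(\gamma)^{-1}
=\varphi(\gamma)\varphi(\cdot)\varphi(\gamma)^{-1}$ for $\gamma\in\Gamma$.
Thus $\gamma\mapsto\varphi(\gamma)^{-1}r(\gamma)$ is a representation of
$\Gamma$ that commutes with $\varphi$. Since $r$ is irreducible, $\varphi$ is a
multiple of a single $S^k$, and
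\begin{equation}\label{factor}
r\cong S^k\otimes r' .
\end{equation}
Conversely, by Schur's lemma each pair $(k,r')$ satisfying Eq.~(\ref{factor})
gives exactly one critical point. The origin corresponds to $k=0$.

We next find the Morse indices. One has
$\mathrm{End}\,r=\bigoplus_{l=0}^kS^{2l}\otimes\mathrm{End}\,r'$. Let $N_l$ be
the dimension of the space of $\Gamma$-invariants in the $l$th summand.
Irreducibility of $r$ means
\begin{equation}\label{Nl}
N_0=1,\qquad N_1=\dots=N_k=0 .
\end{equation}
The Hessian of $-w$ is $a_i\mapsto a_i-\epsilon_{ijm}[A_j,a_m]$. It equals
$1+\mathbf S\cdot\mathbf L$, where $\mathbf S$ is the spin-one operator on
$\RR^3$ and $\mathbf L$ is the angular momentum of $\mathrm{ad}\,\varphi$
(cf.~Ref.~\cite{Kr}). On the summand $l\ge1$ it has the eigenvalues $l+1$, $0$
and $-l$ on total spin $l+1$, $l$ and $l-1$. On the summand $l=0$ it is the
identity. On the invariants, its kernel has dimension $N_1+\dots+N_k=0$. For
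$k\ge1$ it has $N_0+\dots+N_{k-1}=1$ negative eigenvalue. Consequently
\[
I(r)=1-\#\{(k,r'):\ k\ge1,\ r\cong S^k\otimes r'\}.
\]

By Eq.~(\ref{Nl}), if $S^k\otimes r'$ is irreducible, then so is
$S^j\otimes r'$ for every $j\le k$. Taking $j=1$ shows that $r'$ is an end node.
The rule $S^1\otimes S^j=S^{j+1}\oplus S^{j-1}$ then identifies $S^j\otimes r'$
with the node at distance $j$ along the leg of $r'$, up to and including the
branch node. The next product is reducible. The number of pairs is therefore
$0$ for an end node, $3$ for the branch node and $1$ otherwise. This proves
Eq.~(\ref{mckay}). For the last claim, take the binary tetrahedral group and
let $\lambda$ consist of $\lfloor N/3\rfloor$ copies of $S^2$ and trivial
representations.

(c) Suppose that the Dynkin diagram of $G$ has two nodes joined by a single
edge. They define a subalgebra $su(3)$. Let $\mathfrak z$ be the common kernel
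of the two simple roots in the Cartan subalgebra. The torus $\exp\mathfrak z$
has centralizer $su(3)\oplus\mathfrak z$ in $\mathfrak g$. Let $\lambda$ be the
tetrahedral homomorphism of Eq.~(\ref{su3}) followed by $\mathrm{SU}(3)\to G$.
Since $(\RR^3\otimes\mathfrak z)^\Gamma=0$, the fixed space of the torus in
$\cA$ is the plane (\ref{su3}). Hence $I=-2$.

Only $G_2$ and $sp(2)=so(5)$ remain. For $G_2$, use the same construction with
its subgroup SU(3). The center of SU(3) has order three and fixes exactly
$su(3)$ in $\mathfrak g_2$. So $I\equiv-2\pmod3$, and $I\ne0$.

For $sp(2)$, take the binary octahedral group and its branch node
$\lambda=S^3$, which has image in $\mathrm{Sp}(2)\subset\mathrm{SU}(4)$. The
complement of $sp(2)$ in $su(4)$ has spin two, and it contains no copy of the
vector representation of the octahedral group. Thus $\cA$ is the same as for
SU(4), and $I=-2$ by (b).

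In all cases (a) gives a vacuum. Each of these spaces $\cA$ also contains a flat
connection $A_*\ne0$. In conformal Euclidean time, $A=aA_*$ with $a'=a(1-a)$
and $0<a<1$ is a self-dual or anti-self-dual field of finite action. This is
the required instanton.
\end{proof}

Witten's picture of tunneling \cite{Witten} suggests a simple interpretation.
Instantons lift perturbative vacua in pairs of adjacent fermion number. The
SU(2) model has two perturbative vacua, and both are lifted. For
$\varepsilon=-1$ the SU(3) model has one bosonic perturbative vacuum, at $z=0$,
and three fermionic ones, at $z^3=1$. Only one pair can be lifted. In this
model the centralizer of $\lambda(\Gamma)$ is the center of SU(3), so no
residual gauge transformation acts on $z$.

\subsection{The SU(2) Kantowski--Sachs and Bianchi IX models}

We turn to two anisotropic models of Ref.~\cite{DTT}, with the metric and
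superpotentials given there:
\begin{gather}
g=-2b_3\,db_1^2-4b_1\,db_1db_3+2b_3\,d\alpha^2+\frac{b_1^2}{b_3}\,d\gamma^2,\\
\begin{aligned}
\text{KS }(\kappa=0):&\quad W_{gr}=2b_1b_3,&&w=\gamma(\alpha^2-1),\\
\text{IX }(\kappa=1):&\quad W_{gr}=b_1^2+\tfrac12b_3^2,
&&w=\alpha^2(\gamma-1)-\tfrac12\gamma^2 .
\end{aligned}
\end{gather}
Here $W=W_{gr}+w$, and $\kappa$ only labels the two cases. Put
\[
T=\ln(b_1b_3),\qquad X=\ln b_3,\qquad x=b_1^2=e^{2T-2X},\qquad
y=b_3^2=e^{2X}.
\]
Then $g=2b_1^2b_3\,[-dT^2+dX^2+d\alpha^2/x+d\gamma^2/(2y)]$, so that
$\sqrt{|g|}\,g^{ij}=\sqrt2\,b_1\,\mathrm{diag}(-1,1,x,2y)$. All functions below
are real. A one-form is normalizable when $\int\|\rho\|_T^2\,dT<\infty$, where
\begin{equation}
\|\rho\|_T^2=\int b_1\left(\rho_T^2+\rho_X^2+x\rho_\alpha^2
+2y\rho_\gamma^2\right)dX\,d\alpha\,d\gamma .
\end{equation}

To detect nontrivial states we define a period. Choose a smooth function
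$a(\gamma)$ equal to $2$ for $\gamma\le-1$ and to $0$ for $\gamma\ge1$. Choose
$k\in C_c^\infty(-\frac12,\frac12)$ with integral one. The vector field
$J=k(\alpha-a(\gamma))\,(a'\partial_\alpha+\partial_\gamma)$ is divergence
free, and in both models $e^wJ$ decays exponentially. At a fixed geometry, set
\begin{equation}
\per(\rho)=\int e^{W}\left(J^\alpha\rho_\alpha+J^\gamma\rho_\gamma\right)
d\alpha\,d\gamma .
\end{equation}
If $\sigma$ and $\bar Q\sigma$ are square integrable in $(\alpha,\gamma)$,
integration by parts gives $\per(\bar Q\sigma)=0$.

\begin{theorem}\label{T4}
In each of the two models, and for every $\nu>0$, there is a one-form $\rho$
that solves $Q\rho=\bar Q\rho=0$ in the sense of distributions on all of
minisuperspace and has the following properties. It is invariant under the
residual gauge transformation $\alpha\to-\alpha$, it has $\per(\rho)=1$ at
almost every geometry, and
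\begin{equation}\label{bounds}
\|\rho\|_T\le Ce^{-\nu T}\quad(T\ge0),\qquad
\|\rho\|_T\le C(1+|T|)\quad(T\le0).
\end{equation}
In particular, $\rho$ is not $\bar Q$ of a normalizable state, and its
normalization integral over $b_1b_3>\epsilon$ is $O(|\ln\epsilon|^3)$ as
$\epsilon\to0$.
\end{theorem}

By comparison, the normalization integrals of $e^{\mp W}$ diverge over
$(\alpha,\gamma)$ at every geometry.

\begin{proof}
We start from a $\bar Q$-closed form of period one and correct it by a
$\bar Q$-exact term. Norms and brackets without subscripts refer to
$L^2(dX\,d\alpha\,d\gamma)$.

\emph{Step 1: the scalar equation.} Let $U=W-\frac12(T-X)$,
$D_i=\partial_i+\partial_iU$ and $D_i^\dagger=-\partial_i+\partial_iU$. The
form $\bar Q(b_1^{-1/2}u)$ has components $b_1^{-1/2}D_iu$. As in
Ref.~\cite{BG}, it is annihilated by $Q$ exactly when $Lu=0$, where
\[
L=-D_T^\dagger D_T+D_X^\dagger D_X+xD_\alpha^\dagger D_\alpha
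+2yD_\gamma^\dagger D_\gamma .
\]
The first two terms add up to
$\partial_T^2-\partial_X^2+\kappa(y^2-y)+4(1-\kappa)e^T-4e^{2T}$. With
$Y=\partial_X+\kappa y/2$ and $Y^\dagger=-\partial_X+\kappa y/2$, this gives
\begin{gather}
L=\partial_T^2+P_0+4(1-\kappa)e^T+e^{2T}(P_1-4),\label{L}\\
P_0=Y^\dagger Y+\tfrac34\kappa y^2+2yD_\gamma^\dagger D_\gamma,\qquad
P_1=y^{-1}D_\alpha^\dagger D_\alpha .\nonumber
\end{gather}
The operators $P_0$ and $P_1$ are nonnegative and independent of $T$. We do not
need them to commute.

\emph{Step 2: a closed form of period one.} Let $\Phi$ be smooth, equal to $0$
on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For Bianchi IX put
$F=\Phi(\gamma)$. For KS put
\[
F=\Phi(\xi),\qquad \xi=\frac{\gamma-\delta(X)(\alpha^2-1)}{\ell(X)} .
\]
Here $\ell\ge1$ and $\delta\ge0$ are smooth, with $(\ell,\delta)=(1,0)$ for
$X\le0$ and $(\ell,\delta)=(e^X,e^{2X})$ for $X\ge1$. Let $\rho_0=e^{-W}dF$.
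Along each flow line of $J$ the function $F$ goes from $0$ to $1$, so
$\per(\rho_0)=1$. Put $j=-L(e^{-U}F)$. We claim that for all $T$
\begin{equation}\label{source}
\|\rho_0\|_T+\|(1+\kappa x)\,j\|\le Ce^{T/2}\exp(-ce^T).
\end{equation}
Since $D_i(e^{-U}F)=e^{-U}\partial_iF$, only the support of $dF$ contributes.

For Bianchi IX, $w\ge\alpha^2-C$ on this support, so the integrals over
$\alpha$ and $\gamma$ converge. The square of the left side of
Eq.~(\ref{source}) is then at most
\[
Ce^T\!\int(e^X+e^{3X})(1+x)^2e^{-2x-y}\,dX .
\]
The claim follows from $2x+y\ge\sqrt2\,e^T+x+y/2$.

For KS put $r=\ell(\alpha^2-1)$. On the support, $2\le\xi\le3$ and
$w=\delta r^2/\ell^2+\xi r\ge|r|-C$. For $X\ge1$ this holds because
$\delta=\ell^2$, and for $X\le1$ because $r$ is bounded below. Also
$\alpha^2\le1+|r|$ and $d\alpha\,d\gamma=\ell\,d\alpha\,d\xi$. Since
$|r|\ge\ell\,\big||\alpha|-1\big|$, the integral of $e^{-2w}$ times any fixed
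polynomial in $r,\alpha$ over the support is bounded uniformly in $X$. For
$X\ge1$ one has
\begin{gather*}
\partial_X\xi=-\xi-2r,\qquad\partial_Xr=r,\qquad
e^X\partial_\gamma\xi=1,\qquad e^X\partial_\gamma w=r,\\
e^{-X}\partial_\alpha r=-e^{-X}\partial_\alpha\xi=2\alpha,\qquad
e^{-X}\partial_\alpha w=2\alpha(\xi+r).
\end{gather*}
Thus the derivatives that occur in $\|\rho_0\|_T$ and in $j$ produce only such
polynomials. The same is true for $0\le X\le1$. The factor $e^{-2U}$ leaves the
integrable weight $e^{-X}$ on $X\ge0$. For $X\le0$ only the $\gamma$ terms are
present, with the integrable weights $e^X$ and $e^{3X}$. The dependence on $T$
is bounded by $e^{T/2}(1+e^{2T})\exp(-2e^T)$. This proves Eq.~(\ref{source}).

We shall solve $Lu=j$ and set
\begin{equation}\label{rho}
\rho=\rho_0+\bar Q(b_1^{-1/2}u).
\end{equation}

\emph{Step 3: a decaying solution for $T>0$.} Because of the term $-4e^{2T}$ in
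Eq.~(\ref{L}), solutions can grow like $\exp(2e^T)$. We select a decaying one
by the standard combination of a weighted estimate and duality \cite{Hor}.

Let $m=(1+\kappa e^{-2X})^{-1}$. For $\phi\in C_c^\infty(\{T>0\})$ put
$\chi=e^{-sT}m\phi$. Then
\[
e^{-sT}mL\phi=L_s\chi+R\chi,\qquad L_s=L+2s\partial_T+s^2 .
\]
The operator $R$ is of first order in $X$, with bounded coefficients
independent of $s$. Hence
$\|R\chi\|^2\le C(\|\chi\|^2+\langle\chi,P_0\chi\rangle)$. Multiply $L_s\chi$
by $e^{-2T}\chi_T$ and integrate. The term containing $P_1-4$ is a total
derivative, and we obtain
\begin{multline}
\int e^{-2T}\langle L_s\chi,\chi_T\rangle\,dT\\
=\int e^{-2T}\left[(2s+1)\|\chi_T\|^2+s^2\|\chi\|^2
+\langle\chi,P_0\chi\rangle+2(1-\kappa)e^T\|\chi\|^2\right]dT .
\end{multline}
On the other hand, with $C$ independent of $s$,
\[
\langle L_s\chi,\chi_T\rangle\le\|e^{-sT}mL\phi\|^2+\|\chi\|^2
+\langle\chi,P_0\chi\rangle+C\|\chi_T\|^2 .
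\]
For all sufficiently large $s$ it follows that
\begin{equation}
\int\|e^{-(s+1)T}m\phi\|^2dT\le\int\|e^{-(s+1)T}mL\phi\|^2dT .
\end{equation}

For $T\ge0$ we have $1/m\le1+\kappa x\le e^{2T}/m$. By Eq.~(\ref{source}), the
functional $e^{-(s+1)T}mL\phi\mapsto\int\langle j,\phi\rangle dT$ is therefore
well defined and bounded in $L^2$. Since $L$ is formally symmetric, the Riesz
theorem gives a distribution $u$ with
\begin{equation}\label{weak}
Lu=j\quad(T>0),\qquad e^{(s+1)T}u/m\in L^2(\{T>0\}).
\end{equation}
We fix such an $s$ with $s>\nu+5$.

\emph{Step 4: control of the derivatives.} Let $L_+=L+4e^{2T}$. The metric $g$
is globally hyperbolic, with Cauchy surfaces $T=\mathrm{const}$. Indeed, causal
curves have $|dX|\le|dT|$, and their speeds in $\alpha$ and $\gamma$ are then
bounded on bounded intervals of $T$. So smooth compactly supported data and
sources for $L$ or $L_+$ give smooth solutions with compact support on bounded
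intervals of $T$ \cite{BGP}.

For such a solution of $L_+\phi=f$, put
\[
\mathcal E=\phi_T^2+(Y\phi)^2+\left[\tfrac34\kappa y^2
+4(1-\kappa)e^T\right]\phi^2+x(D_\alpha\phi)^2+2y(D_\gamma\phi)^2 .
\]
For a weight $\theta$ that depends only on $T-X$, integration by parts on a
slice gives
\begin{multline}\label{energy}
\frac d{dT}\int\theta\mathcal E=2\int\theta f\phi_T
+\int\theta_T\left(\mathcal E+2\phi_TY\phi\right)\\
+\int\theta\left[2x(D_\alpha\phi)^2+4(1-\kappa)e^T\phi^2\right].
\end{multline}
Take $\theta=(1+\kappa x)^2$, which has $\theta_T\ge0$. The last two integrals
are then nonnegative. With $E=(\int\theta\mathcal E)^{1/2}$ and
$Z=\|\theta^{1/2}\phi\|$ we obtain
\begin{equation}\label{back}
-E'\le\|\theta^{1/2}f\|,\qquad -Z'\le E .
\end{equation}
Taking $\theta=1$ instead shows that $\int\mathcal E$ grows at most like
$e^{2T}$ once $f$ vanishes. Hence retarded solutions of $L_+$ with compactly
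supported source satisfy $\|\phi\|+\|\phi_T\|\le Ce^T$.

The distribution (\ref{weak}) solves $L_+u=f$ with $f=j+4e^{2T}u$, and
$e^{(s-3)T}\theta^{1/2}f\in L^2(\{T>0\})$. Approximate $f$ in this norm by
functions in $C_c^\infty(\{T>0\})$, and take the solutions of $L_+$ that vanish
for large $T$. By Eq.~(\ref{back}) they converge, uniformly on $T\ge0$ in the
norm $E+Z$, to a solution $\tilde u$ of $L_+\tilde u=f$ with
\begin{equation}\label{future}
E+Z\le Ce^{-(s-3)T}.
\end{equation}

To see that $\tilde u=u$, let $\phi$ be the retarded solution with an arbitrary
source $f_0\in C_c^\infty(\{T>0\})$. Test the equation $L_+(u-\tilde u)=0$
against $\phi$ multiplied by a cutoff that falls from $1$ to $0$ on
$[T_1,T_1+1]$. The terms with derivatives of the cutoff are
$O(e^{-(s-4)T_1})$. Letting $T_1\to\infty$ gives
$\int\langle u-\tilde u,f_0\rangle dT=0$. So $u$ satisfies Eq.~(\ref{future}).

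\emph{Step 5: continuation to the singularity.} Solve $Lu=j$ for $T\le0$ with
the Cauchy data of $u$ at $T=0$. For smooth compactly supported approximations
of the data and of $j$, Eq.~(\ref{back}) gives
\[
-E'\le\|\theta^{1/2}j\|+4e^{2T}Z,\qquad -Z'\le E .
\]
Let $\hat E(T)=Z(0)+\sup_{[T,0]}E$. Then $Z\le(1+|T|)\hat E$, and
\[
\hat E(T)\le\hat E(0)+\int_{-\infty}^0\|\theta^{1/2}j\|\,dT'
+4\int_T^0e^{2T'}(1+|T'|)\,\hat E(T')\,dT' .
\]
By Eq.~(\ref{source}) and Gronwall's inequality, $\hat E$ is bounded. The same
estimate applied to differences shows that the approximations converge. We
obtain a solution of $Lu=j$ for all $T$, with $E\le C$ and $Z\le C(1+|T|)$ for
$T\le0$.

Finally, $|\partial_TU|+|\partial_XU|\le C(1+e^T+\kappa x+\kappa y)$. Hence the
form (\ref{rho}) obeys
\[
\|\rho-\rho_0\|_T\le C\left[E+(1+e^T)Z\right],
\]
and Eq.~(\ref{bounds}) follows. Both $L$ and $j$ are even in $\alpha$, so we may
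replace $u$ by its even part. At almost every geometry $u$, $D_\alpha u$ and
$D_\gamma u$ are square integrable in $(\alpha,\gamma)$. Therefore
$\per(\rho)=\per(\rho_0)=1$.
\end{proof}

\section{CONCLUSIONS}

Neither the presence of YM instantons nor the non-normalizability of
$e^{\mp W}$ decides whether $N=2$ supersymmetry is broken in a homogeneous EYM
cosmology. The breaking found in Ref.~\cite{DTT} for the SU(2) Friedmann model
extends to every SO(4)-symmetric model. On polyhedral spaces, every simple
gauge group of rank at least two has a model with normalizable vacua of
positive norm, and for SU($N$) their number can grow exponentially with $N$.
In the SU(2) KS and Bianchi IX models the one-fermion sector contains exact
zero-energy solutions with nonzero period.

Some questions remain open. We have not decided whether the solutions of
Theorem~\ref{T4} can be chosen strictly normalizable at the singularity, and we
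have not treated Bianchi types I, II and VIII. Nor does Eq.~(\ref{mckay}) settle
the polyhedral models whose index vanishes.

\end{document}
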